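\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\BH}{\mathcal{B}}
\newcommand{\KH}{\mathcal{K}}

\title[Stability and instability]{Stability and instability of weighted homomorphisms into $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $\epsilon$-disjointness preserving operator $C(X)\to C(Y)$ lies within a multiple of $\sqrt\epsilon$ of a weighted composition operator. We determine all the separable $C^*$-algebras $B$ that can take the place of $C(Y)$. They are those for which the quotient by the socle is subhomogeneous and the paths of inseparable points in the primitive ideal space have bounded length.

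For these algebras the bound $C\sqrt\epsilon$ holds for every unital nuclear domain. For all the others, there are completely positive contractions on the continuous functions on the disc, with arbitrarily small $\epsilon$, whose distance to the weighted homomorphisms exceeds an absolute constant. The second class contains every non-elementary separable simple $C^*$-algebra, the Toeplitz algebra, and a $2$-subhomogeneous algebra.
\end{abstract}

\maketitle

\section{Introduction}

A stability theorem says that a map which nearly respects some structure can be corrected so as to respect it exactly. For maps between Banach algebras, the correction is often obtained by averaging, and then it takes its values in a dual space. Whether it can be found inside the original codomain is a separate question. We answer it for disjointness preserving operators with values in a separable $C^*$-algebra.

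In what follows $A$ and $B$ are complex $C^*$-algebras, and $A$ is unital.

\begin{defn}\label{dp}
Let $\epsilon>0$. A bounded linear map $T:A\to B$ is \emph{$\epsilon$-disjointness preserving} if, for $a,b$ in the unit ball of $A$,
\[
a^*b=0\ \Rightarrow\ \|T(a)^*T(b)\|\le\epsilon,\qquad
ab^*=0\ \Rightarrow\ \|T(a)T(b)^*\|\le\epsilon .
\]
\end{defn}

\begin{defn}
A map $S:A\to B$ is a \emph{weighted homomorphism} if $S(a)=k\pi(a)$, where $k=S(1)$ and $\pi:A\to B^{**}$ is a $*$-homomorphism whose range commutes with $k^*k$.
\end{defn}

Weighted homomorphisms satisfy Definition~\ref{dp} with $\epsilon=0$. When $A=C(X)$ and $B=C(Y)$, they are the weighted composition operators, and Definition~\ref{dp} is the usual one. The completely positive weighted homomorphisms are the order zero maps of Winter and Zacharias \cite{WZ}; see also Wolff \cite{Wo}.

Dolinar \cite{Dol} proved that an $\epsilon$-disjointness preserving operator $C(X)\to C(Y)$ of norm one is within $20\sqrt\epsilon$ of a weighted composition operator. Araujo and Font \cite{AF} found the sharp bound $\sqrt{17\epsilon/2}$. Their extremal example is topological: the obstacle is that the corrections at the different points of $Y$ must fit together continuously. Oikhberg and Tradacete \cite{OT} studied the problem for Banach lattices.

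Less is known for noncommutative codomains. Alaminos, Extremera and Villena \cite{AEV} obtained stability for surjective maps with bounded openness index, onto amenable algebras whose multiplier algebra is a dual bimodule. Kochanek \cite{Ko} took up the problem for $C^*$-algebras without surjectivity. In some cases, such as finite-dimensional codomains, he reduced it to the stability of Jordan $*$-homomorphisms.

For homomorphisms without a weight, Johnson \cite{Jo2} proved stability for amenable domains and dual codomains, and \v Semrl \cite{Se} proved it for the codomain $C(Y)$. It fails for the codomain $C([0,1],\KH)$ (\cite{Jo1}; see \cite{AFT}). After the work of Alekseev, Farah and Thom \cite{AFT}, Roydor \cite{Ro} showed that the domains that are stable with respect to all von Neumann algebras are the nuclear ones.

Here the codomain is the unknown, and there are two questions.
\begin{enumerate}
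\item {\sc Stability.} For which $B$ is every $\epsilon$-disjointness preserving map into $B$ close to a weighted homomorphism \emph{into $B$}, and how close?
\item {\sc Instability.} For the remaining $B$, how far from the weighted homomorphisms can such a map be?
\end{enumerate}

Both answers depend on two numbers. The \emph{socle} $\soc B$ is the closed linear span of the minimal projections of $B$. It is an ideal, isomorphic to a $c_0$-sum $\bigoplus_i\KH(H_i)$. The \emph{inseparability graph} of $B$ has the primitive ideals as vertices. Two distinct primitive ideals $P,P'$ are adjacent if they have no disjoint neighbourhoods in $\Prim B$. Equivalently, $J\cap J'\ne0$ whenever $J\not\subset P$ and $J'\not\subset P'$ are closed ideals. This graph was studied by Somerset \cite{So} in connection with inner derivations. A \emph{path} will always have distinct vertices. We put
\begin{align*}
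n(B)&:=\sup\{\dim\pi:\ \pi \text{ an irreducible representation of } B/\soc B\},\\
\ell(B)&:=\sup\{m:\ \text{the graph contains a path with $m$ vertices}\},
\end{align*}
with $\sup\emptyset=0$.

\medskip

{\sc How close.} If $B$ is separable and both numbers are finite, the distance is at most $C\sqrt\epsilon$ for every unital nuclear domain (Theorem~\ref{close}). No surjectivity, positivity or self-adjointness is assumed.

\medskip

{\sc How far.} If $B$ is separable and one of the numbers is infinite, the distance need not tend to zero with $\epsilon$, even for completely positive maps on a fixed commutative domain (Theorem~\ref{far}).

\medskip

{\bf Notation.} We write $\BH(H)$ and $\KH(H)$ for the bounded and the compact operators on $H$, $M(J)$ for the multiplier algebra of $J$, and $\mathbb D$ for the closed unit disc. Standard facts on representations can be found in \cite{Dix}.

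\smallskip
\emph{Self-adjoint and odd maps.} A linear map $T$ is \emph{self-adjoint} if $T(a^*)=T(a)^*$. For such a map, Definition~\ref{dp} says that $\|T(a)T(b)\|\le\epsilon\|a\|\|b\|$ whenever $ab=0$. Given a self-adjoint unitary $\gamma$ in the codomain, $T$ is \emph{odd} if $\gamma T(a)\gamma=-T(a)$ for all $a$.

\smallskip
\emph{Estimates.} An equation $x=y+O(t)$ means that $\|x-y\|$ is at most a constant times $t$. When $x$ and $y$ involve elements $a,b\in A$, these range over the unit ball.

\smallskip
\emph{The tensors $m_\alpha$.} Let $A$ be nuclear. By Haagerup's theorem \cite{Ha}, $A$ has an approximate diagonal in the convex hull of $\{x^*\otimes x:\|x\|\le1\}$. After normalizing it, we have a net of finite sums $m_\alpha=\sum_i x_i^*\otimes x_i$ with
\begin{equation}\label{diag}
\sum_i x_i^*x_i=1,\qquad \sum_i\|x_i\|^2\le2,\qquad \|a\cdot m_\alpha-m_\alpha\cdot a\|\to0\quad(a\in A),
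\end{equation}
in the projective tensor norm. Limits in $\alpha$ are taken along a fixed cofinal ultrafilter.

\section{Main results I: How close}

The proof of the first theorem is completed in Section~\ref{closeproof}.

\begin{thm}\label{close}
For $n,L\in\mathbb N$ there is a constant $C(n,L)$ with the following property. Let $B$ be a separable $C^*$-algebra with $n(B)\le n$ and $\ell(B)\le L$, and let $A$ be a unital nuclear $C^*$-algebra. For every $\epsilon$-disjointness preserving $T:A\to B$ there is a weighted homomorphism $S:A\to B$ such that
\[
\|T-S\|\le C(n,L)\sqrt\epsilon .
\]
If $T$ is self-adjoint, $S$ can be taken self-adjoint. If $T$ is positive, $S$ can be taken completely positive of order zero.
\end{thm}

\begin{rem}
For metrizable $Y$ we have $n(C(Y))\le1$ and $\ell(C(Y))=1$, so the theorem includes the bound of \cite{Dol,AF} up to the value of the constant. The exponent $1/2$ is optimal for every $B\neq0$ (Example~\ref{exponent}). We do not determine the best constants.
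\end{rem}

\section{Main results II: How far}

The second theorem is proved in Section~\ref{farproof}.

\begin{thm}\label{far}
There are absolute constants $\delta_0>0$ and $N_0$ with the following property. Let $N\ge N_0$ be an integer, and let $B$ be a separable $C^*$-algebra with $n(B)\ge N$ or $\ell(B)\ge 2N$. Then there is a completely positive contraction $T:C(\mathbb D)\to B$ which is $(2/N)$-disjointness preserving and satisfies
\[
\|T-S\|\ge\delta_0
\]
for every weighted homomorphism $S:C(\mathbb D)\to B$.
\end{thm}

In particular, the constant in Theorem~\ref{close} must grow at least like $\sqrt{\max(n,L)}$.

\section{Main results III: The stable algebras}

The two theorems together give the characterization.

\begin{cor}\label{char}
For a separable $C^*$-algebra $B$, the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that every $\epsilon$-disjointness preserving map from a unital nuclear $C^*$-algebra into $B$ is within $C\sqrt\epsilon$ of a weighted homomorphism into $B$.
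\item For each $\delta>0$ there is $\epsilon>0$ such that every $\epsilon$-disjointness preserving completely positive contraction $C(\mathbb D)\to B$ is within $\delta$ of a weighted homomorphism into $B$.
\item $B/\soc B$ is subhomogeneous, and the paths in the inseparability graph of $B$ have bounded length.
\end{enumerate}
\end{cor}

We call such an algebra a \emph{stable codomain}. Condition (3) forces $B$ to be of type I. A separable simple $C^*$-algebra is therefore a stable codomain exactly when it is isomorphic to some $\KH(H)$. Section~\ref{examples} has further examples.

\begin{rem}
Separability cannot be dropped. Lemma~\ref{bh} gives the bound $C\sqrt\epsilon$ for the codomain $\BH(H)$, although $n(\BH(H))=\infty$ when $H$ is infinite-dimensional.
\end{rem}

\section{The bound $\sqrt\epsilon$ in $\BH(H)$}

In this section $T:A\to \BH(H)$ is self-adjoint and $\epsilon$-disjointness preserving. We put $h:=T(1)$ and $\eta:=\sqrt\epsilon$. Estimates of the type \eqref{mult} go back to \cite{AEV}, and the averaging over partitions that we use appears in \cite{Ko}.

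\begin{lem}\label{basic}
For $a,b$ in the unit ball of $A$ and $z\in\BH(H)$,
\begin{gather}
\|T(a)T(b)-hT(ab)\|\le16\epsilon,\qquad \|T(a)T(b)-T(ab)h\|\le16\epsilon,\label{mult}\\
\|T(a)z\|\le\|hz\|+4\eta\|z\|.\label{dom}
\end{gather}
In particular $\|[h,T(a)]\|\le16\epsilon$.
\end{lem}

\begin{proof}
Let $x\in A$ be a self-adjoint contraction. For $f,g$ continuous on its spectrum, put $F(f):=T(f(x))$ and $G(g):=T(g(x)b)$. Then $\|F(f)G(g)\|\le\epsilon\|f\|\|g\|$ whenever $fg=0$.

Extend $F$ and $G$ to bounded Borel functions by weak integration. The inequality persists for simple functions with $fg=0$. Indeed, for simple functions supported on disjoint compact sets it follows from Urysohn's lemma, and in general from inner regularity. In each case weak limits are taken in one variable at a time.

Let $f,g$ be bounded by $1$, with constant values $f_i,g_i$ on the cells $E_i$ of a finite Borel partition. If $U$ is a uniformly random union of cells, then
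\[
F(f)G(g)-\sum_i f_ig_iF(1_{E_i})G(1_{E_i})=4\,\mathbb E\,\big[F(f1_U)G(g1_{U^c})\big].
\]
The right side has norm at most $4\epsilon$, and the sum on the left depends only on $fg$. Hence $\|F(f)G(g)-F(1)G(fg)\|\le8\epsilon$. By uniform approximation, $\|T(x)T(b)-hT(xb)\|\le8\epsilon$. Taking real and imaginary parts of $a$ gives the first inequality in \eqref{mult}, and taking adjoints gives the second.

Put $s:=\sup_{\|a\|\le1}\|T(a)z\|$. Comparing $z^*T(a^*)T(a)z$ with $z^*T(a^*a)hz$, we get $s^2\le s\|hz\|+16\epsilon\|z\|^2$. This implies \eqref{dom}.
\end{proof}

We say that a bounded linear map $S$ is \emph{exact} if it is self-adjoint and $S(a)S(b)=0$ whenever $ab=0$. Apply Lemma~\ref{basic} with $\epsilon=0$ to an exact map $S:A\to B\subset B^{**}$, and put $k:=S(1)$. The strong limit $\pi(a):=\lim_{t\downarrow0}S(a)k(k^2+t)^{-1}$ defines a $*$-homomorphism, and
\begin{equation}\label{wolff}
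S(a)=k\pi(a)=\pi(a)k .
\end{equation}
This is a case of Wolff's theorem \cite{Wo}.

\begin{lem}\label{bh}
If $A$ is nuclear, there is an exact $S:A\to\BH(H)$ with $\|T-S\|=O(\eta)$, where the constant is absolute. If $T$ is odd, $S$ can be taken odd.
\end{lem}

\begin{proof}
On the algebraic tensor product $A\otimes H$ consider the positive form
\[
\langle a\otimes\xi,b\otimes\zeta\rangle:=\lim_\alpha\sum_i\langle T(x_ia)\xi,T(x_ib)\zeta\rangle .
\]
By \eqref{diag} it equals $\lim_\alpha\sum_i\langle T(x_i^*)T(x_ib^*a)\xi,\zeta\rangle$. As in Stinespring's construction, left multiplication gives a unital $*$-representation $\pi$ of $A$ on the associated Hilbert space. Put $V\xi:=1\otimes\xi$. From \eqref{diag} and \eqref{mult},
\[
V^*V=h^2+O(\epsilon),\qquad \pi(a)Vh=VT(a)+O(\epsilon).
\]

Let $r_\pm:=(h\pm i\eta)^{-1}$, $\theta:=(r_++r_-)/2=h(h^2+\eta^2)^{-1}$ and $W:=V\theta$. We have $\|Vr_\pm\|=O(1)$ and $\|r_\pm\|\le1/\eta$. Also $[T(a),r_\pm]=r_\pm[h,T(a)]r_\pm$. Therefore
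\[
\pi(a)Wh=WT(a)+O(\eta).
\]
Since $0\le1-\theta^2h^2\le2\eta^2(h^2+\eta^2)^{-1}$, we have $(W^*W-1)(h+i\eta)=O(\eta)$. By \eqref{dom}, $r_+T(a)=O(1)$. Hence $(W^*W-1)T(a)=O(\eta)$.

Let $W=U|W|$ be the polar decomposition. The last estimate shows that $(|W|-1)T(a)$ and $(1-U^*U)T(a)$ are $O(\eta)$. Consequently
\[
\pi(a)Uh=UT(a)+O(\eta).
\]
Put $k_0:=UhU^*$. Then $\pi(a)k_0=UT(a)U^*+O(\eta)$, and on taking adjoints the same holds for $k_0\pi(a)$. So the weak limit
\[
k:=\lim_\alpha\sum_i\pi(x_i^*)k_0\pi(x_i)
\]
satisfies $k=k_0+O(\eta)$. It is self-adjoint and commutes with $\pi(A)$.

We have $(1-UU^*)k=O(\eta)$. Let $P$ be the spectral projection of $|k|$ for $[\Lambda\eta,\infty)$, where the absolute constant $\Lambda$ is so large that $G:=P(1-UU^*)P$ has norm at most $1/2$. Note that $Gk=O(\eta)$. The operator $Y:=U^*P(1-G)^{-1/2}$ satisfies $Y^*Y=P$ and $Yk=U^*k+O(\eta)$. Thus $S(a):=Yk\pi(a)Y^*$ is exact, and
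\[
S(a)=U^*\pi(a)kU+O(\eta)=U^*UT(a)U^*U+O(\eta)=T(a)+O(\eta).
\]

If $T$ is odd, then $1\otimes\gamma$ induces a self-adjoint unitary $\Gamma$ that commutes with $\pi(A)$ and satisfies $\Gamma V=V\gamma$. Since $\theta$ is an odd function of $h$, we get $\Gamma U=-U\gamma$. It follows that $\Gamma$ anticommutes with $k$ and commutes with $P$ and $G$. Hence $\gamma Y=-Y\Gamma$, and $S$ is odd.
\end{proof}

\section{Almost multiplicative maps with a central error}

Later we shall divide by the weight. The resulting map is almost multiplicative, with an error that varies from one representation to another. To obtain the exponent $1/2$ we have to keep track of this variation.

\begin{prop}\label{hom}
Given $n\in\mathbb N$ and $K\ge1$, there are $\delta,C>0$ with the following property. Let $A$ be unital and nuclear, and let $B$ be separable and unital with $n(B)\le n$. Let $c\in B$ be central, positive and invertible, with $\|c\|\le\delta$. Suppose that $R:A\to B$ is linear, unital and self-adjoint, that $\|R\|\le K$, and that
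\[
\|c^{-1}(R(ab)-R(a)R(b))\|\le\|a\|\|b\|\qquad(a,b\in A).
\]
Then there is a unital $*$-homomorphism $\rho:A\to B$ with $\|c^{-1}(\rho-R)\|\le C$.
\end{prop}

\begin{proof}
In this proof $x=O(c)$ means that $\|c^{-1}x\|$ is bounded in terms of $n$ and $K$, and $\delta$ is as small as these bounds require. Images of $c$ in other algebras are also denoted by $c$.

\smallskip
\emph{Step 1: Johnson's correction} \cite{Jo2}. Put $d(a,b):=R(ab)-R(a)R(b)$, and suppose that $d=O(tc)$ with $0<t\le1$. For a tensor $m=\sum_ix_i^*\otimes x_i$ satisfying the first two conditions in \eqref{diag}, put
\[
D(a):=\sum_iR(x_i^*)\,d(x_i,a).
\]
Then $D(1)=0$ and $D=O(tc)$. The defect of $R+D$ is $\mathcal L(D)(a,b)-D(a)D(b)$, where
\[
\mathcal L(D)(a,b):=d(a,b)+D(ab)-R(a)D(b)-D(a)R(b).
\]
Use the identity $d(x,ab)=d(xa,b)+d(x,a)R(b)-R(x)d(a,b)$, together with $\sum_iR(x_i^*)R(x_i)=1+O(tc)$. This gives
\begin{align}
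\mathcal L(D)(a,b)&=\sum_i\big(R(x_i^*)d(x_ia,b)-R(ax_i^*)d(x_i,b)\big)+O(t^2c^2)\notag\\
&=O\big(tc\,\|a\cdot m-m\cdot a\|\big)+O(t^2c^2).\label{newton}
\end{align}
If $R$ vanishes on a closed ideal $N$, then so does $D$, and the norm in \eqref{newton} may be computed in $(A/N)\widehat\otimes(A/N)$.

The map $\mathcal L$ is affine. For $D^\dagger(a):=D(a^*)^*$ we have $\mathcal L(D^\dagger)(a,b)=\mathcal L(D)(b^*,a^*)^*$. So any bound for $\mathcal L(D)$ that is uniform on the unit ball also holds for the self-adjoint map $(D+D^\dagger)/2$.

\smallskip
\emph{Step 2: the conclusion holds if $B$ is replaced by any von Neumann algebra.} Let $D$ be the pointwise weak$^*$ limit of the corrections given by the $m_\alpha$. By \eqref{newton}, $\mathcal L(D)=O(t^2c^2)$. Thus $R+(D+D^\dagger)/2$ is unital and self-adjoint, and its defect is $O(t^2c^2)$. For small $\delta$, this replaces $t$ by $t/2$. We iterate. The successive corrections are $O(2^{-j}c)$, the norms stay below $K+1$, and the limit is the required $*$-homomorphism.

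\smallskip
\emph{Step 3: intertwiners.} Let $\sigma,\rho$ be unital $*$-homomorphisms from $A$ into a $C^*$-algebra $Q$, with $\sigma-\rho=O(c)$. The elements $w_\alpha:=\sum_i\sigma(x_i^*)\rho(x_i)$ satisfy
\[
w_\alpha=1+O(c),\qquad \sigma(a)w_\alpha-w_\alpha\rho(a)\to0 .
\]
We claim that in each of the following cases there is a unitary $u=1+O(c)$ in $Q$ with $\sigma=u\rho u^*$:
\begin{enumerate}
\item[(a)] $Q$ is a matrix algebra;
\item[(b)] $Q=M(J)/J$ with $J$ separable, and $\sigma(A)$ is separable.
\end{enumerate}
It suffices to find $w=1+O(c)$ with $\sigma(a)w=w\rho(a)$ for all $a$, and then to put $u:=w|w|^{-1}$. In case (a) we take a limit of the $w_\alpha$.

In case (b), the relations above give $\|\rho(a)\|\le2\|\sigma(a)\|$. So it is enough to solve the equations $\sigma(a)w=w\rho(a)$ for countably many $a$. Write $w=1+C'cx$, with a suitable constant $C'$ and an unknown contraction $x$. Every finite set of the equations has arbitrarily good approximate solutions. By a theorem of Farah and Hart \cite{FH}, the corona of a $\sigma$-unital algebra is countably degree-$1$ saturated. In particular, a countable system of affine equations with this property has an exact solution in the unit ball. This proves the claim.

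\smallskip
\emph{Step 4: homogeneous algebras.} Let $J$ be a separable $q$-homogeneous algebra, $q\le n$, with spectrum $Y$. Then $M(J)$ is the algebra of bounded continuous sections of a locally trivial $M_q$-bundle over $Y$. Suppose that $R$ takes its values in $M(J)$, and let $R_y$ be its value at $y$.

By Step 2 there is a constant $C_0$ such that each $R_y$ is within $C_0c(y)$ of a unital $*$-homomorphism $\rho_y$. Call any such homomorphism an \emph{approximant} at $y$. By Step 3, any two approximants at $y$ are conjugate by a unitary $1+O(c(y))$. So
\[
N_y:=\ker\rho_y,\qquad \chi_y:=\tr\circ\rho_y,\qquad r(y):=\dim A/N_y
\]
are well defined. In a local trivialization, every pointwise cluster point of $\rho_y$ as $y\to y_0$ is an approximant at $y_0$. Hence $y\mapsto\chi_y(a)$ is continuous for each $a$. The bilinear form $\chi_y(ab)$ has radical $N_y$ and rank $r(y)$, so $r$ is lower semicontinuous.

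\emph{We show that the conclusion holds in $M(J)$ if $r$ is constant.} Fix $y_0$ and a trivialization near it. Choose self-adjoint $a_1=1,a_2,\dots,a_r$ that form a basis modulo $N_{y_0}$. The matrix $(\chi_y(a_ia_j))$ is invertible near $y_0$, so there the $a_j$ form a basis modulo $N_y$. Inverting this matrix, we see that the coordinate functionals $\lambda_j^y\in A^*$ are weak$^*$ continuous in $y$ and bounded in norm near $y_0$. Put
\[
R^0_y(a):=\sum_j\lambda_j^y(a)\rho_{y_0}(a_j).
\]
These maps are unital and self-adjoint, they depend continuously on $y$ for each $a$, and $R_y^0$ vanishes on $N_y$.

Take any net $y\to y_0$. Along a subnet, $\rho_y$ converges pointwise to an approximant at $y_0$. Hence $u\rho_yu^*\to\rho_{y_0}$ pointwise for some unitary $u=1+O(c(y_0))$. Then
\[
R^0_y-u\rho_yu^*=\sum_j\lambda_j^y(\cdot)\big(\rho_{y_0}(a_j)-u\rho_y(a_j)u^*\big)\longrightarrow0
\]
in norm. It follows that $R_y^0-R_y=O(c(y))$ on a neighbourhood of $y_0$. A partition of unity now gives a unital self-adjoint map $R^1:A\to M(J)$ with $R^1-R=O(c)$ and $R^1_y(N_y)=0$ for all $y$.

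Near $y_0$, the unit ball of $A/N_y$ consists of combinations of $a_1,\dots,a_r$ with uniformly bounded coefficients. So there is a single $\alpha$ such that
\[
\|a\cdot m_\alpha-m_\alpha\cdot a\|\le\delta\|a\|\quad\text{in }(A/N_y)\widehat\otimes(A/N_y)
\]
for all $a\in A$ and all $y$ near $y_0$. A second partition of unity gives tensors $m_y$, locally finite convex combinations of the $m_\alpha$ with continuous coefficients, which satisfy this inequality at every $y$.

Apply Step 1 to $R^1_y$ with the tensor $m_y$, and symmetrize. The new map takes values in $M(J)$, and its value at $y$ still vanishes on $N_y$. By \eqref{newton}, the bound on the defect is multiplied by $O(\delta)$. Iterating as in Step 2 gives the conclusion.

\smallskip
\emph{Step 5: gluing.} Let $J$ be a closed ideal of $B$. Suppose that the maps induced by $R$ into $B/J$ and into $M(J)$ differ by $O(c)$ from unital $*$-homomorphisms $\sigma$ and $\rho$. Their images in $M(J)/J$ differ by $O(c)$, so they are conjugate by a unitary as in Step 3(b). Lift this unitary to an element $1+O(c)$ of $M(J)$, and let $u$ be the unitary part of the lift. Then $u=1+O(c)$, and $\sigma$ and $u\rho u^*$ agree in $M(J)/J$. Since $B$ is the pullback of $B/J$ and $M(J)$ over $M(J)/J$, this pair defines a $*$-homomorphism into $B$. It differs from $R$ by $O(c)$.

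Finally, $B/\soc B$ has a composition series of length at most $n$ with homogeneous quotients. Refine it using the open sets $\{r\ge j\}$ of Step 4. We obtain ideals
\[
0=J_0\subset J_1=\soc B\subset\dots\subset J_p=B,\qquad p\le n^3+1.
\]
Step 2 applies to $M(J_1)=\prod_i\BH(H_i)$, and Step 4 applies to $M(J_{i+1}/J_i)$ for $i\ge1$. Gluing proves the conclusion for $B/J_i$ by downward induction on $i$.
\end{proof}

\section{How close: Proofs}\label{closeproof}

The proof has three parts. We first remove a finite-dimensional corner, so that the weight $h=T(1)$ has only a few spectral clusters in each representation. We then move $T$ into a subalgebra in which $h$ is almost central. Finally we divide by a central approximation to $h$ and use Proposition~\ref{hom}.

In the next two lemmas $B$ is separable and unital, $n(B)\le n$, $\ell(B)\le L$, and $d:=nL$. We write $\soc B=\bigoplus_i\KH(H_i)$, and $\pi_i$ is the representation of $B$ on $H_i$. Every irreducible representation of $B$ is equivalent to some $\pi_i$ or factors through $B/\soc B$.

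\begin{lem}\label{few}
Let $h\in B$ be self-adjoint and let $\delta>0$. The essential spectrum of each $\pi_i(h)$ has at most $d$ points. For all but finitely many $i$, the spectrum of $\pi_i(h)$ lies within $\delta$ of a set of at most $d$ points.
\end{lem}

\begin{proof}
Let $\Phi$ be the canonical homomorphism from $B$ to $\BH(H_i)/\KH(H_i)$, or to the ultraproduct of the $\BH(H_i)$ along a free ultrafilter. In both cases $\Phi$ vanishes on $\soc B$.

If two ideals have zero intersection, each $\pi_i$ vanishes on one of them, and hence so does $\Phi$. The primitive ideals containing $\ker\Phi$ are therefore pairwise adjacent, so there are at most $L$ of them. Thus $\Phi(B)$ is a sum of at most $L$ matrix algebras of size at most $n$, and $\Phi(h)$ has at most $d$ spectral points. This proves the first assertion.

If infinitely many $\pi_i(h)$ had $d+1$ spectral points at mutual distances at least $\delta$, the same would hold in an ultraproduct. So for all but finitely many $i$, a maximal $\delta$-separated subset of the spectrum has at most $d$ points.
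\end{proof}

We shall use Somerset's theorem \cite{So} in the following form. \emph{Let $D$ be a unital $C^*$-algebra, and let $M\ge1$, $\Delta>0$. Suppose that any two vertices in the same component of the inseparability graph of $D$ are joined by a path with at most $M$ edges. Let $h\in D$ be self-adjoint, with spectrum of diameter at most $\Delta$ in every irreducible representation. Then $h$ is within $M\Delta$ of a self-adjoint central element.} This follows from Somerset's formula $K_s(D)=\frac12\mathrm{Orc}(D)$, since the inner derivation defined by $h$ has norm at most $\Delta$.

Fix an even Schwartz function $F\ge0$ on $\mathbb R$, of integral $1$, such that $\widehat F(s):=\int F(t)e^{ist}\,dt$ is positive on $(-1,1)$ and zero elsewhere. One can take for $\widehat F$ a multiple of the convolution square of an even bump function that is positive exactly on $(-1/2,1/2)$.

\begin{lem}\label{centre}
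Let $h\in B$ be self-adjoint and let $\lambda>0$. Suppose that in every irreducible representation the spectrum of $h$ is covered by $d$ intervals of length less than $\lambda$. Put
\[
E(x):=\int_{\mathbb R}F(t)\,e^{ith/\lambda}xe^{-ith/\lambda}\,dt,
\]
and let $D$ be the $C^*$-algebra generated by $E(B)$. Then there is a self-adjoint $k$ in the centre of $D$ with
\[
\|h-k\|\le2d(d+1)^L\lambda .
\]
\end{lem}

\begin{proof}
Note that $1$ and $h$ belong to $D$. Let $\pi$ be an irreducible representation of $B$ on $H$. By Lemma~\ref{few}, $\pi(h)$ has countable spectrum, so it is diagonalizable. Say that two of its eigenvalues are in the same \emph{class} if they are joined by a chain of eigenvalues with steps less than $\lambda$. There are at most $d$ classes, each of diameter at most $2d\lambda$. Let $H=\bigoplus_\kappa H_\kappa$ be the corresponding decomposition.

With $\pi(h)$ in place of $h$, the formula for $E$ defines a normal map on $\BH(H)$. It multiplies the matrix block between the eigenvalues $s$ and $t$ by $\widehat F((s-t)/\lambda)$. Since $\pi(B)$ is weak$^*$ dense in $\BH(H)$, we get
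\[
\pi(D)''=\bigoplus_\kappa\BH(H_\kappa).
\]
Pure states of $D$ extend to pure states of $B$. Hence every irreducible representation of $D$ is equivalent to one on some $H_\kappa$. In particular, $h$ has spectrum of diameter at most $2d\lambda$ in each of them.

For $P\in\Prim D$, choose such a $\pi$ and put $\iota(P):=\ker\pi$. Since $B$ is of type I, $\ker\pi$ determines $\pi$ up to equivalence. So the fibres of $\iota$ have at most $d$ points.

Let $J\not\subset\ker\pi$ be a closed ideal of $B$. Then $E(J)\subset J\cap D$, and the weak$^*$ closure of $\pi(E(J))$ contains $E(1)=1$. Hence $J\cap D\not\subset P$. It follows that $\iota$ sends adjacent vertices to equal or adjacent vertices.

A path in $\Prim D$ therefore gives a walk in $\Prim B$, possibly with pauses, in which each vertex occurs at most $d$ times. We claim that such a walk has fewer than $(d+1)^L$ terms. Take a depth-first search tree of the finite connected graph induced on its vertices. The tree has at most $L$ levels, and every edge of the graph joins a vertex to one of its ancestors. Deleting the occurrences of the root cuts the walk into at most $d+1$ pieces, each contained in the subtree of one child of the root. The claim follows by induction on the number of levels.

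Somerset's theorem now applies with $M=(d+1)^L$ and $\Delta=2d\lambda$.
\end{proof}

\begin{prop}\label{main}
Let $B$ be separable and unital with $n(B)\le n$ and $\ell(B)\le L$, and let $A$ be unital and nuclear. If $T:A\to B$ is self-adjoint and $\epsilon$-disjointness preserving, there is an exact $S:A\to B$ with $\|T-S\|=O(\sqrt\epsilon)$. The constant depends only on $n$ and $L$. If $T$ is odd, $S$ can be taken odd.
\end{prop}

\begin{proof}
Put $\eta:=\sqrt\epsilon$ and $h:=T(1)$. We carry the odd case along with the general one.

\smallskip
\emph{Step 1: removing a corner.} Let $\delta\ge\eta$ be a constant multiple of $\eta$ that exceeds the error in Lemma~\ref{bh}. Consider the finitely many exceptional indices $i$ in Lemma~\ref{few}. For each of them choose an exact $S_i:A\to\BH(H_i)$ with $\|S_i-\pi_iT\|<\delta$.

Let $\Sigma_i$ be the essential spectrum of $\pi_i(h)$, and let $e_i$ be the spectral projection of $S_i(1)$ for the set $\{t:\operatorname{dist}(t,\Sigma_i)\ge2\delta\}$. If $\dim H_i<\infty$, this means $e_i=1$. The essential spectrum of $S_i(1)$ lies within $\delta$ of $\Sigma_i$, so $e_i$ has finite rank. By \eqref{wolff}, $e_i$ commutes with $S_i(A)$.

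The projection $e:=\sum_ie_i$ belongs to $\soc B$, and $[e,T(a)]=O(\eta)$. Hence
\[
T=\sum_ie_iS_i+T'+O(\eta),\qquad T'(a):=(1-e)T(a)(1-e).
\]
The first term is exact and takes values in $eBe$. Moreover,
\[
T'(a)T'(b)=(1-e)T(a)T(b)(1-e)+O(\eta^2),
\]
so $T'$ is $O(\epsilon)$-disjointness preserving.

The corner $B':=(1-e)B(1-e)$ satisfies the same bounds $n$ and $L$. Indeed, $\Prim B'$ is an open subset of $\Prim B$, and $B'/\soc B'$ is a quotient of $B/\soc B$. In every irreducible representation of $B'$, the spectrum of $T'(1)$ lies within $3\delta$ of at most $d$ points.

In the odd case we take the $S_i$ odd. The sets $\Sigma_i$ are then symmetric about $0$, so $e$ commutes with $\gamma$. Both $\sum_ie_iS_i$ and $T'$ are odd.

It remains to approximate $T'$ by an exact map into $B'$. We now write $T$, $B$ and $h$ for $T'$, $B'$ and $T'(1)$.

\smallskip
\emph{Step 2: making the weight central.} Apply Lemma~\ref{centre} with $\lambda=7\delta$. We obtain $E$, $D$ and a central $k\in D$ with $k=h+O(\eta)$. Since $[h,T(a)]=O(\epsilon)$,
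\[
\|E(T(a))-T(a)\|\le\lambda^{-1}\|[h,T(a)]\|\int_{\mathbb R}|t|F(t)\,dt=O(\eta).
\]
Fix a state $\varphi$ of $A$, and define $T_1:A\to D$ by
\[
T_1(a):=E(T(a))+\varphi(a)(k-h).
\]
This map is self-adjoint, $T_1(1)=k$, and $T_1=T+O(\eta)$.

In the odd case $E$ commutes with conjugation by $\gamma$, because $F$ is even. So $\gamma D\gamma=D$. We replace $k$ by $(k-\gamma k\gamma)/2$, and then $T_1$ is odd.

For $\mu\ge\eta$, let $p$ be the spectral projection of $|k|$ for $[0,\mu]$. It is central in $D^{**}\subset B^{**}$. We have $hp=O(\mu)$. By \eqref{dom} and self-adjointness, $T(a)p$, $pT(a)$ and $T_1(a)p$ are $O(\mu)$. Using also \eqref{mult}, we obtain
\begin{equation}\label{local}
T_1(a)p=O(\mu),\qquad p\big(T_1(a)T_1(b)-kT_1(ab)\big)p=O(\eta\mu).
\end{equation}

\smallskip
\emph{Step 3: dividing by the weight.} Let $\Lambda\ge1$, and let $J$ be the closed ideal of $D$ generated by $(\Lambda\eta-|k|)_+$. In $D/J$ we have $|k|\ge\Lambda\eta$, so $R:=k^{-1}T_1$ defines a unital self-adjoint map $A\to D/J$.

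In an irreducible representation of $D/J$, the element $k$ is a scalar $t$, and we may use \eqref{local} with $\mu=|t|$. This gives $\|R\|\le K$ and
\[
\|c^{-1}(R(ab)-R(a)R(b))\|\le\|a\|\|b\|,\qquad c:=K\eta|k|^{-1},
\]
where $K$ depends on $n$ and $L$ but not on $\Lambda$. Also $\|c\|\le K/\Lambda$.

The ideal $D\cap\soc B$ of $D$ is an algebra of compact operators, so its image in $D/J$ is contained in $\soc(D/J)$. The quotient $D/(D\cap\soc B)$ embeds in $B/\soc B$. Hence $n(D/J)\le n$.

Fix $\Lambda$ so large that Proposition~\ref{hom} applies. It gives a $*$-homomorphism $\rho:A\to D/J$ with
\[
k\rho(a)=T_1(a)+O(\eta)\quad\text{in }D/J.
\]
(If $J=D$, take $\rho=0$.) Put $g(t):=\sgn(t)(|t|-\Lambda\eta)_+$. Since $g(k)J=0$, the formula
\[
S(a):=g(k)x,\qquad\text{where $x\in D$ is any lift of $\rho(a)$,}
\]
defines a linear map $S:A\to D$. It is exact because $k$ is central.

Consider an irreducible representation of $D$, and let $t$ be the value of $k$. If $|t|\ge\Lambda\eta$, the representation factors through $D/J$, and $S-T_1=O(\eta)$ in it. If $|t|<\Lambda\eta$, then $S$ vanishes in it, and $T_1=O(\eta)$ by \eqref{local}. Thus $\|S-T\|=O(\eta)$.

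In the odd case define $S_+$ in the same way, with $g_+$ in place of $g$, and replace $S$ by $S_+-\gamma S_+\gamma$. The two terms have orthogonal central supports, so this map is exact and odd. It agrees with $S$ in the representations where $t\ge0$. Since $T_1$ is odd, the estimate carries over to those where $t<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{close}]
Let $\widetilde B$ be obtained by adjoining a unit to $B$. This adds one vertex to the graph, so $\ell(\widetilde B)\le2L+1$. Also $n(\widetilde B)\le n$.

Suppose first that $T$ is self-adjoint. Proposition~\ref{main} gives an exact $S:A\to\widetilde B$ with $\beta:=\|S-T\|=O(\sqrt\epsilon)$. We may assume $\beta>0$. Write $S=k\pi$ as in \eqref{wolff}. The image of $k$ in $\widetilde B/B$ has norm at most $\beta$. For the even function $f(t):=(1-\beta/|t|)_+$, with $f(0):=0$, we therefore have $f(k)\in B$.

The map $f(k)S=f(k)k\pi$ is exact, takes values in $B$, and is within $2\beta$ of $T$. By \eqref{wolff} it is a weighted homomorphism. If $T$ is positive, then $k\ge-\beta$ and so $f(k)k\ge0$. In this case $f(k)S$ is completely positive of order zero.

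For general $T$, consider
\[
\widehat T(a):=\begin{pmatrix}0&T(a)\\T(a^*)^*&0\end{pmatrix}\in M_2(B).
\]
This map is self-adjoint, $\epsilon$-disjointness preserving, and odd for $\gamma=\operatorname{diag}(1,-1)$. The algebra $M_2(\widetilde B)$ has the same graph as $\widetilde B$, and $n(M_2(\widetilde B))\le2n$. The argument above, with the odd case of Proposition~\ref{main}, gives an odd exact map $\widehat S:A\to M_2(B)$ within $O(\sqrt\epsilon)$ of $\widehat T$.

The homomorphism associated with $\widehat S$ in \eqref{wolff} commutes with $\gamma$, so it has the form $\operatorname{diag}(\pi_1,\pi_2)$. Let $k$ be the upper right entry of $\widehat S(1)$. The upper right entry of $\widehat S$ is $k\pi_2$. The range of $\pi_2$ commutes with $k^*k$, which is the lower right entry of $\widehat S(1)^2$. So $k\pi_2$ is the required weighted homomorphism.
\end{proof}

\section{How far: Proofs}\label{farproof}

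We construct a weight that increases slowly along a chain of pure states. The weight of any nearby weighted homomorphism is then forced to be essentially constant along the chain.

\begin{lem}\label{chain}
Suppose that $n(B)\ge N$ or $\ell(B)\ge2N$. Then there are pure states $\varphi_1,\dots,\varphi_N$ of $B$ which vanish on $\soc B$, have mutually orthogonal supports in $B^{**}$, and are such that the primitive ideals associated with consecutive states are equal or adjacent.
\end{lem}

\begin{proof}
If $n(B)\ge N$, take the vector states of $N$ orthonormal vectors in an irreducible representation of $B/\soc B$.

Otherwise take a path with $2N$ vertices. The points of $\Prim(\soc B)$ are open in $\Prim B$. So no two of them are adjacent, and any two neighbours of one of them are adjacent to each other. Deleting these points leaves a path with at least $N$ vertices, all of which contain $\soc B$. Choose one pure state over each of the first $N$ vertices.
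\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}]
Let $\varphi_j$ be as in Lemma~\ref{chain}, with supports $p_j\in B^{**}$. Put $t_j:=\frac12+\frac j{2N}$. All constants below are absolute.

\smallskip
\emph{Step 1: the weight.} By Kadison's transitivity theorem there is a self-adjoint $b\in B$ with $bp_j=t_jp_j$ for all $j$. Choose continuous $f_j:\mathbb R\to[0,1]$ with $f_j(t_j)=1$, supported in disjoint compact intervals contained in $(0,\infty)$. Choose a continuous $g:\mathbb R\to[0,1]$ with $g(0)=0$ and $g=t_j$ on the support of $f_j$. Put $h:=g(b)$.

Let $D_j$ be the hereditary subalgebra generated by $f_j(b)$. As in \cite{AAP}, let $w_j$ be a strictly positive contraction of the separable algebra
\[
\{x\in D_j:\varphi_j(x^*x)=\varphi_j(xx^*)=0\},
\]
and put $a_j:=f_j(b)(1-w_j)f_j(b)$. The support of $w_j$ is the complement of $p_j$ in $D_j^{**}$. Hence the $a_j$ are mutually orthogonal positive contractions with
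\[
1_{\{1\}}(a_j)=p_j,\qquad ha_j=t_ja_j .
\]
Put $a:=\sum_ja_j$ and $P:=\sum_jp_j=1_{\{1\}}(a)$.

If $z\in B$ and $(1-a)z=0$, then $z=0$. Indeed, in that case $z=Pz$. So $zz^*$ lies in the finite-dimensional hereditary subalgebra $B\cap PB^{**}P$, and hence in $\soc B$. But $P$ annihilates $\soc B$. Taking adjoints, $z(1-a)=0$ also implies $z=0$.

\smallskip
\emph{Step 2: the operator.} Let $j<N$ and $0<s<1$. The element $(a_j-s)_+$ is not in the primitive ideal associated with $\varphi_j$, and likewise for $j+1$. These two ideals are equal or adjacent, so there is a nonzero
\[
z\in(a_j-s)_+B(a_{j+1}-s)_+ .
\]
By Step 1, $(1-a)z(1-a)\neq0$. Hence $(s'-a)_+z(s'-a)_+\ne0$ for all $s'<1$ close enough to $1$.

Let $j(r)$, $r\in\mathbb N$, take each of the values $1,\dots,N-1$ infinitely often. By induction we obtain numbers $0<s_1<s_2<\cdots$ tending to $1$ and elements $z_r\in B$ of norm one such that
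\[
z_r=1_{(s_r,s_{r+1})}(a_{j(r)})\;z_r\;1_{(s_r,s_{r+1})}(a_{j(r)+1}).
\]
The self-adjoint elements $y_r:=z_r+z_r^*$ are mutually orthogonal. Each has norm one and symmetric spectrum, so $R_r:=1_{\{1\}}(y_r)\neq0$. The support projection of $y_r$ commutes with $h$, and on its range $h$ differs from $t_{j(r)}$ by at most $1/(2N)$.

Put $x_r:=e^{i/r}/r\in\mathbb D$ and $y:=\sum_rx_ry_r\in B$. This is a normal contraction. The lines $\mathbb Rx_r$ are distinct, so $1_{\{x_r\}}(y)=R_r$. For $f\in C(\mathbb D)$ we have
\[
f(y)=f(0)+\sum_r\big(f(x_ry_r)-f(0)\big),
\]
and the terms of the sum have orthogonal supports. It follows that $\|[h,f(y)]\|\le2\|f\|/N$. Define
\[
T(f):=h^{1/2}f(y)h^{1/2}.
\]
This is a completely positive contraction into $B$, and it is $(2/N)$-disjointness preserving.

\smallskip
\emph{Step 3: the states given by an approximation.} Let $S=k\pi$ be a weighted homomorphism into $B$. Suppose that $\beta:=\|S-T\|+1/N$ is small. We show that this is impossible if $\beta$ is below an absolute constant, which proves the theorem.

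Put $K:=k^*k=h^2+O(\beta)$, and let $B^{**}$ act on the universal Hilbert space. Fix $j<N$ and consider the indices $r$ with $j(r)=j$. The element $v_r:=S^{**}(1_{\{x_r\}})$ satisfies
\[
v_r=h^{1/2}R_rh^{1/2}+O(\beta)=t_jR_r+O(\beta).
\]
Moreover $v_r^*v_r$ commutes with $K$, because the range of $\pi$ does. Since $t_j^2\ge1/4$, the spectral projection $Q_r$ of $v_r^*v_r$ for $(1/8,\infty)$ satisfies $Q_r=R_r+O(\beta)$. It is nonzero and commutes with $K$.

Choose a real $\mu_r$ and a unit vector $\xi_r$ in the range of $Q_r$ with $\|(K-\mu_r)\xi_r\|<1/r$. Choose a unit vector $\zeta_r$ in the range of $R_r$ with $\|\xi_r-\zeta_r\|=O(\beta)$. Pass to limits along a free ultrafilter on $\{r:j(r)=j\}$. The numbers $\mu_r$ tend to some $\lambda_j$. The vector states of $\xi_r$ and $\zeta_r$ tend to states $\omega_j$ and $\omega_j'$ of $\widetilde B$, which we extend normally to the bidual. We have
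\begin{equation}\label{states}
\omega_j\big((K-\lambda_j)^2\big)=0,\qquad\|\omega_j-\omega_j'\|=O(\beta),\qquad\lambda_j=t_j^2+O(\beta).
\end{equation}

Since $y_r\zeta_r=\zeta_r$, the components of $\zeta_r$ in the left and right supports of $z_r$ each have squared norm $1/2$. So for every $m\in\mathbb N$,
\[
s_r^m/2\le\langle a_j^m\zeta_r,\zeta_r\rangle\le1/2,
\]
and likewise for $a_{j+1}$. Letting first $r$ and then $m$ tend to infinity, we get
\[
\omega_j'(p_j)=\omega_j'(p_{j+1})=1/2 .
\]

\smallskip
\emph{Step 4: consecutive eigenvalues coincide.} Take the direct sum of one irreducible representation of $\widetilde B$ from each equivalence class. In it each $p_j$ has rank one, and $\omega_j'$ is given by a density matrix $\varrho_j$ supported on $p_j+p_{j+1}$. For $j\le N-2$,
\[
\tr(\varrho_j\varrho_{j+1})=\omega'_j(p_{j+1})\,\omega'_{j+1}(p_{j+1})=1/4 .
\]

Suppose that $\lambda_j\ne\lambda_{j+1}$, and put $e:=1_{\{\lambda_{j+1}\}}(K)$. By \eqref{states}, $\omega_j(e)=\omega_{j+1}(1-e)=0$. Using the Hilbert--Schmidt norm,
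\begin{align*}
\tfrac12=\|\varrho_j^{1/2}\varrho_{j+1}^{1/2}\|_2
&\le\|\varrho_j^{1/2}e\|_2+\|(1-e)\varrho_{j+1}^{1/2}\|_2\\
&=\omega_j'(e)^{1/2}+\omega_{j+1}'(1-e)^{1/2}=O(\sqrt\beta).
\end{align*}
This is false for small $\beta$. Hence $\lambda_1=\dots=\lambda_{N-1}$, and \eqref{states} gives $t_{N-1}^2-t_1^2=O(\beta)$. But $t_{N-1}^2-t_1^2\ge1/2$ for large $N$. This is the desired contradiction.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}\label{exponent}
\emph{The exponent $1/2$ cannot be improved.}

Let $b\in B$ be positive of norm one, and define $T:\mathbb C^2\to B$ by $T(\alpha_1,\alpha_2):=\sqrt\epsilon\,(\alpha_1+\alpha_2)b$. This map is $\epsilon$-disjointness preserving. A weighted homomorphism $S$ satisfies $S(1,0)^*S(0,1)=0$. If $\|S-T\|\le\sqrt\epsilon/3$, this would give $\epsilon\le(\frac23+\frac19)\epsilon$. So $T$ is at distance at least $\sqrt\epsilon/3$ from the weighted homomorphisms.
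\end{ex}

\begin{ex}
\emph{Algebras of matrix-valued and compact-valued functions.}

Let $Y$ be compact and metrizable. The graph of $C(Y,M_q)$ has no edges. So this algebra is a stable codomain, with a constant depending only on $q$. For infinite-dimensional separable $H$, the algebra $C(Y,\KH(H))$ is a stable codomain exactly when $Y$ is finite. Indeed, a non-isolated point of $Y$ gives an infinite-dimensional irreducible representation that vanishes on the socle.
\end{ex}

\begin{ex}
\emph{For a countable discrete group $G$, the algebra $C^*(G)$ is a stable codomain if and only if $G$ is virtually abelian.}

If $C^*(G)$ is a stable codomain, it is of type I, and $G$ is virtually abelian by Thoma's theorem \cite{Th}. Conversely, let $G_0$ be a normal abelian subgroup of finite index $q$. The centre of $C^*(G)$ contains $C(\widehat{G_0}/G)$, and the fibres over $\widehat{G_0}/G$ have dimension at most $q^2$. Adjacent primitive ideals lie over the same point. Hence $n(C^*(G))\le q$ and $\ell(C^*(G))\le q^2$.
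\end{ex}

\begin{ex}
\emph{Two unstable codomains for which the weight is the only obstacle.}

The Toeplitz algebra has socle $\KH(\ell^2)$ and quotient $C(\mathbb T)$. Its zero ideal is a dense point of the primitive ideal space, so its graph is infinite and complete.

Next let $B$ consist of the $f\in C([0,1]^3,M_2)$ for which there is $g\in C[0,1]$ with
\[
f(s,t,0)=\begin{pmatrix}g(s)&0\\0&g(t)\end{pmatrix}\qquad(s,t\in[0,1]).
\]
This algebra is $2$-subhomogeneous. As $u\downarrow0$, the evaluations at $(s,t,u)$ converge to both of the characters $f\mapsto g(s)$ and $f\mapsto g(t)$. These characters therefore form an infinite complete subgraph.

By Corollary~\ref{char}, neither algebra is a stable codomain. Yet Proposition~\ref{hom}, with $c$ a scalar, shows that unital self-adjoint almost multiplicative maps from nuclear algebras into either of them are close to $*$-homomorphisms.
\end{ex}

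\end{document}
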